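\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}^2}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Infinitely many point vortices]{Global dynamics of infinitely many point vortices at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Helmholtz--Kirchhoff system describes the motion of point vortices in a planar ideal fluid. For identical vortices it is globally well posed when the configuration is finite or periodic, because the energy is conserved. This argument says nothing about a general configuration which fills the plane. We prove that a global solution without collisions exists for every configuration which is equidistributed at large scales, with an arbitrarily small power saving, and which satisfies a mild bound on its close pairs. This covers almost every sample of the Poisson and Ginibre processes. The proof rests on a local energy estimate in which the cut-off is replaced by the solution of a convex clustering problem. In the second part we prove uniqueness, and propagation of a uniform separation, in a class which contains all bounded and separated perturbations of a lattice.
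\end{abstract}

\maketitle

\section{Introduction}

This article deals with the motion of infinitely many identical point vortices which fill the plane with a positive density. Finitely many vortices of circulation $2\pi$ move according to the Helmholtz--Kirchhoff system
\begin{equation}\label{eq:finite}
\dot x_i=\sum_j K(x_i-x_j),\qquad K(x)=\frac{x^\perp}{|x|^2},\quad K(0)=0,
\end{equation}
where $\perp$ is the rotation by $\pi/2$. The energy and the moment of inertia are conserved, so the vortices never collide and the solution is global \cite{MP}. Periodic configurations \cite{Tk,ON} reduce to a finite system on a torus and are treated in the same way. For a general configuration of positive density no finite conserved quantity is available. A bounded region could then draw an unlimited amount of energy from far away, and produce a collision or an accumulation of vortices in finite time. We show that there is a global motion in which this does not happen.

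\medskip

By a \emph{configuration} we mean a locally finite family $X=(x_i)_{i\in\N}$ of distinct points of $\RR$. We normalize the density to be one and set
\[
\mu=\sum_i\delta_{x_i},\qquad \omega=\mu-dx.
\]
We write $B_r(x)$ for the open disc and $B_r=B_r(0)$. Our assumptions, with constants $A\geq1$ and $0<\eta<1$, are that for all $r\geq 1$
\begin{equation*}
\begin{split}
&(H_1)\quad \Big|\int f\,d\omega\Big|\leq A\,r^{3-\eta}\Lip(f)\quad\text{for all Lipschitz $f$ vanishing outside $B_r$},\\
&(H_2)\quad \sum_{i\neq j,\ x_i,x_j\in B_r}\log^+\frac{1}{|x_i-x_j|}\leq A\,r^{4-\eta}.
\end{split}
\end{equation*}
These conditions allow arbitrarily large holes and clusters, and arbitrarily close pairs.

The series in \eqref{eq:finite} need not converge, and only relative velocities are meaningful. We therefore use the following notion of solution, which is insensitive to a common time-dependent translation of the vortices in the class $(H_1)$.

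\begin{definition}[Global solution]\label{def:solution}
A global solution is a family $X(t)=(x_i(t))_{i\in\N}$ of $C^1$ curves on $[0,\infty)$ such that:

(i) The points $x_i(t)$ are distinct for every $t$, and only finitely many curves visit a given bounded set during a given bounded time interval.

(ii) For all $i$, $l$ and $t$,
\begin{equation}\label{eq:system}
\dot x_i-\dot x_l=\lim_{\ell\to\infty}\sum_{|x_j|\leq \ell}\big(K(x_i-x_j)-K(x_l-x_j)\big).
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ satisfy $(H_1)-(H_2)$. Then there exists a global solution with $X(0)=X$. Moreover, there is $C=C(A,\eta)$ such that, for all $t\geq0$, the configuration $X(t)$ satisfies $(H_1)-(H_2)$ with constants $(Ce^{Ct},\eta/10)$ and
\[
\frac{1}{Ce^{Ct}}\leq\frac{1+|x_i(t)|}{1+|x_i(0)|}\leq Ce^{Ct},\qquad \forall i\in\N.
\]
\end{theorem}

One cannot take $\eta=0$. Indeed $(H_1)$ then only says that $\mu(B_r)\leq Cr^2$, and the series \eqref{eq:system} diverges for the points of $\Z^2$ lying in a quadrant.

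Theorem \ref{thm:main} is proved in Sections \ref{section:existence} and \ref{section:apriori} by a local energy estimate. The difficulty is that a tight cluster stores much energy and that its members move with unbounded speed, so that the flux of energy through a fixed cut-off is not controlled by the energy. We therefore give each vortex its own weight, which is close to the cut-off but is \emph{exactly} constant on dense clusters. The singular velocities inside a cluster then cancel by antisymmetry, and the weights are Lipschitz in time, with a constant independent of the minimal distance (Lemma \ref{lemma:weights}). For a passive particle near a single vortex, the distance to the vortex is a slow variable of this kind, see \cite{MP,CLMN}. Our weights minimize a total variation functional of the type used in image denoising \cite{ROF} and convex clustering \cite{HJBV}.

\medskip

In the second part we turn to uniqueness, for configurations which satisfy the stronger assumptions
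\begin{equation*}
\begin{split}
&(H'_1)\quad \text{every translate of $X$ satisfies $(H_1)$ with the same constants $(A,\eta)$},\\
&(H'_2)\quad |x_i-x_j|\geq 1/A\quad\text{for all } i\neq j.
\end{split}
\end{equation*}
No smallness or periodicity is required. In Section \ref{section:uniqueness} we prove:

\begin{theorem}\label{thm:main2}
Let $X$ satisfy $(H'_1)-(H'_2)$. Then there exists a global solution with $X(0)=X$ such that $X(t)$ satisfies $(H'_1)$ with constants $(Ce^{Ct},\eta/10)$ and
\[
|x_i(t)-x_j(t)|\geq\exp(-Ce^{Ct}),\qquad \forall i\neq j,\quad\forall t\geq0,
\]
where $C=C(A,\eta)$. Up to a common time-dependent translation, it is the only global solution with this initial datum which satisfies $(H'_1)-(H'_2)$ with uniform constants on each bounded time interval.
\end{theorem}

We do not know whether uniqueness holds under $(H_1)-(H_2)$ alone.

\medskip

We end this introduction with a description of earlier work. The construction of the dynamics of infinitely many Newtonian particles goes back to Lanford \cite{La}. Fritz and Dobrushin \cite{FD} treated dimension two by a local energy estimate on growing regions, and we follow this general strategy; see \cite{CMP} for dimension three. These works concern short-range forces, and they use the kinetic energy to bound the speed of a particle. For vortices the interaction is not integrable, and the speed can be exponentially large in terms of the energy. For the logarithmic interaction in the plane, Osada \cite{Os} solved the \emph{stochastic gradient} dynamics associated with the Ginibre process. Grotto and Peccati \cite{GP} proved the infinitesimal invariance, under the Euler equations in a bounded region, of random vorticities which may have infinitely many atoms.

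For the Euler equations without decay, global well-posedness is due to Serfati \cite{Sf} for bounded velocities, and to Cobb and Koch \cite{CK} for velocities growing like $|x|^{1/2-\eps}$. The latter result relies on local energy estimates, and it was applied to random data in \cite{ILN}. All these results require bounded vorticity. Finally, the modulated energy method of Duerinckx and Serfaty \cite{Du,Se}, see also \cite{RS}, compares a finite system of vortices with a regular flow. We use its stress tensor argument, together with the symmetrization of Delort \cite{De}.

To our knowledge, no global existence result was available for general non-periodic configurations of point vortices with positive density. In Section \ref{section:examples} we check that Theorem \ref{thm:main} applies almost surely to a large class of stationary point processes, and that Theorem \ref{thm:main2} applies to perturbed lattices.

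\section{Proof of Theorem \ref{thm:main}}\label{section:existence}

We fix a radial function $\chi\in C_c^\infty(B_{1/2})$ with $\chi\geq0$ and $\int\chi=1$. We set $\sigma=\chi*\chi$, $\chi_s=s^{-2}\chi(\cdot/s)$ and $\sigma_s=\chi_s*\chi_s$. By Newton's theorem,
\[
k_s(x):=K(x)-\sigma_s*K(x)=K(x)\int_{|y|>|x|}\sigma_s(y)\,dy.
\]
Thus $k_s$ is odd and supported in $B_s$, and $k_s-k_{s'}$ is smooth. For $x,y\neq0$ we have $|K(x)-K(y)|=|x-y|/(|x||y|)$, and therefore
\begin{equation}\label{eq:kernel}
|k_s(x)|\leq\frac1{|x|},\qquad |k_s(x)-k_s(y)|\leq C\,\frac{|x-y|}{|x|\,|y|}.
\end{equation}
We call a number \emph{dyadic} if it is an integer power of $2$. We first record some consequences of $(H_1)$.

\begin{lemma}\label{lemma:H1}
Let $X$ satisfy $(H_1)$. The following hold with $C=C(A,\eta)$.

\noindent (1) If $r\geq1$, $Q\subset \overline{B_r}$ is convex and $f$ is Lipschitz, then
\[
\Big|\int_Q f\,d\omega\Big|\leq Cr^{2-\eta/2}\big(\sup_Q|f|+r\Lip(f)\big).
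\]

\noindent (2) For $s\geq1$ we have $|(k_{2s}-k_s)*\mu|+s|\nabla(k_{2s}-k_s)*\mu|\leq Cs^{1-\eta}$ on $B_s$.

\noindent (3) The quantity $V_s(x,y)=k_s*\mu(x)-k_s*\mu(y)$ has a limit $V(x,y)$ as $s\to\infty$ along dyadic values. If $s\geq1$ is dyadic and $x,y\in B_s$, then
\begin{equation}\label{eq:tail}
|V(x,y)-V_s(x,y)|\leq C|x-y|\,s^{-\eta}.
\end{equation}
Moreover
\begin{equation}\label{eq:sharp}
\lim_{\ell\to\infty}\sum_{|x_j|\leq\ell}\big(K(x-x_j)-K(y-x_j)\big)=V(x,y)+\pi(x-y)^\perp.
\end{equation}
\end{lemma}

\begin{proof}
(1) Let $\delta=r^{1-\eta/2}$, $h_1=\min(1,\dist(\cdot,Q^c)/\delta)$ and $h_2=(2-\dist(\cdot,\partial Q)/\delta)_+$. Then $|1_Q-h_1|\leq h_2$ and $\int h_2\,dx\leq Cr\delta$. It suffices to apply $(H_1)$ to $fh_1$ and to $h_2$.

(2) The kernel $k_{2s}-k_s$ has zero mean and is supported in $B_{2s}$, and its derivatives of order $n$ are $O(s^{-1-n})$. So the bound follows from $(H_1)$.

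(3) The convergence and \eqref{eq:tail} follow by summing (2). Given a large $\ell$, let $s$ be dyadic with $2s\leq\ell<4s$. The sum in \eqref{eq:sharp} equals $V_s(x,y)+\int_{\overline{B_\ell}}h\,d\mu$, where $h=\sigma_s*K(x-\cdot)-\sigma_s*K(y-\cdot)$. Since $|h|+s|\nabla h|\leq C|x-y|s^{-2}$, part (1) shows that $\int_{\overline{B_\ell}}h\,d\omega\to0$. Finally $K*1_{B_\ell}(z)=\pi z^\perp$ on $B_\ell$, hence $\int_{B_\ell}h\,dx=\pi(x-y)^\perp$.
\end{proof}

The definition of $V$ commutes with translations and rotations. Hence, for configurations satisfying $(H_1)$, a rotation by the angle $-\pi t$ turns \eqref{eq:system} into
\begin{equation}\label{eq:rotating}
\dot x_i-\dot x_l=V(x_i,x_l).
\end{equation}
All our statements are invariant under rotations, so from now on we work with \eqref{eq:rotating}.

\medskip

We say that a configuration $Y$ is \emph{periodic} if it is invariant under $p\Z^2$ for some $p>0$ and has exactly $p^2$ points in each period cell. Let then $\bar u$ be the periodic field with zero mean such that $\diver\bar u=0$ and $\curl\bar u=2\pi\omega$. Comparing divergences, curls and means, we see that $\bar u=\sigma_s*\bar u+k_s*\mu$ for all $s>0$. The point vortex system on the torus reads
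\begin{equation}\label{eq:periodic}
\dot y_i=\sigma_s*\bar u(y_i)+k_s*\mu(y_i),
\end{equation}
where the right-hand side does not depend on $s$. It conserves the sum of $G(y_i-y_j)$ over the pairs of vortices on the torus, where $G$ is the Green function. As $G$ is bounded below and tends to $+\infty$ at the origin, the solution $Y(t)$ is global. Letting $s\to\infty$, we see that it solves \eqref{eq:rotating}.

The heart of the matter is the following estimate, which does not depend on the period.

\begin{proposition}\label{prop:apriori}
Let $Y(t)$ be a periodic solution such that $Y(0)$ satisfies $(H_1)-(H_2)$, and let $T>0$. There exist $R=R(A,\eta,T)$ and $C=C(A,\eta)$ with the following property. Let
\begin{equation}\label{eq:frame}
\dot c=\sigma_R*\bar u(t,c),\qquad c(0)=0,\qquad x_i(t)=y_i(t)-c(t).
\end{equation}
Then, for $0\leq t\leq T$, the configuration $(x_i(t))$ satisfies $(H_1)-(H_2)$ with constants $(Ce^{CT},\eta/5)$, and
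\begin{equation}\label{eq:confinement}
\frac1{Ce^{CT}}\leq\frac{1+|x_i(t)|}{1+|x_i(0)|}\leq Ce^{CT},\qquad\forall i.
\end{equation}
\end{proposition}

We postpone its proof to Section \ref{section:apriori} and first deduce the theorem.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main} from Proposition \ref{prop:apriori}.}

We begin by approximating $X$ with periodic configurations. For a large integer $n$ let
\[
Q_n=[-n+1,n-1]^2,\qquad Z^n=(X\cap Q_n)+2n\Z^2,\qquad \lambda_n=\frac{\sqrt{\mu(Q_n)}}{2n}.
\]
By Lemma \ref{lemma:H1} (1) we have $\lambda_n=1+O(n^{-\eta/2})$. The configuration $Y^n=\lambda_nZ^n$ is periodic. We claim that it satisfies $(H_1)-(H_2)$ with constants $(C,\eta/2)$ independent of $n$.

For $(H_1)$ it is enough to show that
\begin{equation}\label{eq:periodized}
\Big|\sum_{z\in Z^n}f(z)-\lambda_n^2\int f\,dx\Big|\leq Cr^{3-\eta/2}
\end{equation}
when $f$ is $1$-Lipschitz and vanishes outside $B_r$. If $r\leq n$, we apply Lemma \ref{lemma:H1} (1) on $Q_n\cap B_r$. The strips between the translates of $Q_n$ contribute $O(r^2)$, and the factor $\lambda_n^2$ contributes $O(r^3n^{-\eta/2})$. If $r>n$, we split the left-hand side into $O(r^2/n^2)$ period cells. The contribution of a cell does not change when a constant is added to $f$, so we may assume that $|f|\leq Cn$ on it. It is then $O(n^{3-\eta/2})$ by the same argument. This proves \eqref{eq:periodized}.

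For $(H_2)$, note that points of $Y^n$ coming from different translates of $Q_n$ are at distance at least $1$. The dilation changes each remaining term by $O(n^{-\eta/2})$, and $B_r$ contains $O(r^4)$ pairs. This gives $(H_2)$ for $r\leq 4n$, and periodicity gives it for larger $r$.

\medskip

Let $Y^n(t)$ be the periodic solution, and give the label $i$ to the vortex which starts at $\lambda_nx_i$, for $x_i\in Q_n$. The other vortices start outside $B_{n/2}$. By $(H_1)$ some point of $X$, say $x_0$, satisfies $|x_0|\leq C$. We set
\[
x_i^n(t)=y_i^n(t)-y_0^n(t)+y_0^n(0).
\]
By \eqref{eq:confinement} for $i=0$, this frame differs from the frame \eqref{eq:frame} by at most $Ce^{CT}$ on $[0,T]$. So, with a larger $C$, the conclusions of Proposition \ref{prop:apriori} hold for $(x_i^n)$, with the exponent $\eta/10$, for every $T$.

Fix $T$ and $r$. For large $n$, the vortices which visit $B_r$ before time $T$ have their labels in a fixed finite set. By $(H_2)$, their mutual distances are bounded below uniformly in $n$. Since $\dot x_i^n=V(x_i^n,x_0^n)$, estimate \eqref{eq:tail} shows that $\dot x_i^n$ is bounded on $[0,T]$ for each $i$. Hence, along a subsequence, each $x_i^n$ converges locally uniformly to a curve $x_i$. The bounds pass to the limit, and they imply (i) in Definition \ref{def:solution}.

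For fixed $s$ the quantity $V_s(x_i^n,x_0^n)$ is a finite sum, which converges uniformly on $[0,T]$. By \eqref{eq:tail} the same is true of $V(x_i^n,x_0^n)$. Therefore the $x_i$ are $C^1$ and solve \eqref{eq:rotating}.
\hfill$\square$

\section{Proof of Proposition \ref{prop:apriori}}\label{section:apriori}

We fix a radial function $\phi\in C_c^\infty(B_3)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_2$. We denote by $\|h\|_{H^{-1}(B_m)}$ the supremum of $\int hf\,dx$ over all $f\in C_c^\infty(B_m)$ with $\|\nabla f\|_{L^2}\leq1$. Throughout this section $C_0$ denotes absolute constants. We start with a consequence of the positivity of $\mu$.

\begin{lemma}\label{lemma:static}
Let $\mu\geq0$ be a Radon measure and $\omega=\mu-dx$. Let $2\leq m\leq16$, $0<\rho\leq1/10$ and $e=\|\chi_\rho*\omega\|_{H^{-1}(B_m)}$. Then, for $\rho\leq s\leq1/10$,
\[
\frac1{s^2}\int_{B_{m-1}}\mu(B_s(x))^2\,dx+\int_{B_{m-1}}\mu(B_s(x))\,d\mu(x)\leq C_0(s^2+e^2).
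\]
Moreover, if $f$ is Lipschitz and vanishes outside $B_{m-1}$, then
\[
\Big|\int f\,d\omega\Big|\leq C_0(\rho+e)\Big\|\sup_{B_{2\rho}(\cdot)}|\nabla f|\Big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We write $\chi_\rho*\omega=\diver F$ in $B_m$, with $\|F\|_{L^2(B_m)}=e$. For $|x|\leq m-4/5$ and $\rho\leq s\leq1/5$ we have
\[
\mu(B_s(x))\leq\int\phi\Big(\frac{y-x}{s}\Big)\chi_\rho*\mu(y)\,dy\leq C_0s^2+\frac{C_0}s\int_{B_{3s}(x)}|F|\,dy.
\]
By Young's inequality,
\begin{equation}\label{eq:young}
\|\mu(B_s(\cdot))\|_{L^2(B_{m-4/5})}\leq C_0\,s(s+e).
\end{equation}
This bounds the first integral. For the second one, we average the inequality $\mu(B_s(x))\leq\mu(B_{2s}(y))$ over $y\in B_s(x)$ and use Fubini's theorem and \eqref{eq:young}.

Next,
\[
\int f\,d\omega=\int f\,\chi_\rho*\omega\,dx+\int(f-\chi_\rho*f)\,d\mu.
\]
The first term is at most $e\|\nabla f\|_{L^2}$. For $x\in B_\rho(y)$ we have $|f-\chi_\rho*f|(y)\leq\rho\sup_{B_{2\rho}(x)}|\nabla f|$. Averaging over $x$, we bound the second term by $\rho^{-1}\int\mu(B_\rho(x))\sup_{B_{2\rho}(x)}|\nabla f|\,dx$, and we conclude by \eqref{eq:young}.
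\end{proof}

Let $\gamma=\eta/5$, and let $R$ be a large dyadic number, to be chosen later. We work in the frame \eqref{eq:frame}. For each dyadic $r\geq R$ we rescale space, but not time, by setting
\[
z_i=\frac{x_i}r,\qquad N=r^2,\qquad u(t,z)=\frac{\bar u(t,c+rz)-\dot c}{r}.
\]
In the rest of this section $\mu$ and $\omega$ denote the rescaled measures $\mu=N^{-1}\sum_i\delta_{z_i}$ and $\omega=\mu-dx$. Then $\diver u=0$, $\curl u=2\pi\omega$, and for every $s>0$
\begin{equation}\label{eq:rescaled}
u=\sigma_s*u+k_s*\mu,\qquad \dot z_i=\sigma_s*u(z_i)+k_s*\mu(z_i),\qquad \sigma_{R/r}*u(0)=0.
\end{equation}

We introduce a parameter $M$, always subject to $1\leq M\leq R^{\gamma/2}$, and we set
\[
\rho=Mr^{-\gamma},\qquad\text{so that}\qquad r^{-\gamma}\leq\rho\leq r^{-\gamma/2}.
\]
In particular $\rho$ is as small as we wish if $R$ is large. We consider the quantity
\[
\cE(r,M)=\|\chi_\rho*\omega\|^2_{H^{-1}(B_1)}+\iint_{x\neq y}(1-|x|)_+\log^+\frac{\rho}{|x-y|}\,d\mu(x)\,d\mu(y),
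\]
which is continuous in time. For $\Gamma\geq1$ we say that $\cP(M,\Gamma)$ holds at a given time if
\[
\cE(r,M)\leq\Gamma^2\rho^2\qquad\text{for all dyadic } r\geq R.
\]

Suppose that $\cP(M,\Gamma)$ holds. Let us write the bound on $\cE(16r,M)$ in the variables of the scale $r$. The mollification radius becomes $16^{1-\gamma}\rho\in[\rho,16\rho]$, and Lemma \ref{lemma:static} applies with $m=16$. With the notation $f^*(x)=\sup_{B_{32\rho}(x)}|\nabla f|$, we obtain
\begin{equation}\label{eq:Pa}
\Big|\int f\,d\omega\Big|\leq C_0\Gamma\rho\,\|f^*\|_{L^2}\qquad\text{if $f$ vanishes outside $B_{15}$}.
\end{equation}
We also obtain, for $\rho\leq s\leq1/10$ (using monotonicity in $s$ when $s\leq16\rho$),
\begin{equation}\label{eq:Pb}
\frac1{s^2}\int_{B_{15}}\mu(B_s(x))^2\,dx+\int_{B_{15}}\mu(B_s(x))\,d\mu(x)\leq C_0(s^2+\Gamma^2\rho^2),
\end{equation}
and, directly from the definition,
\begin{equation}\label{eq:Pc}
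\iint_{x\in B_{15},\ y\neq x}\log^+\frac\rho{|x-y|}\,d\mu(x)\,d\mu(y)\leq C_0\Gamma^2\rho^2.
\end{equation}
For $s\geq\rho$ we have $(\chi_s*f)^*\leq C_0s^{-2}1_{B_{33s}}*|\nabla f|$. Hence \eqref{eq:Pa} gives
\begin{equation}\label{eq:Pd}
\|\chi_s*\omega\|_{H^{-1}(B_{14})}\leq C_0\Gamma\rho\qquad\text{for }\rho\leq s\leq1.
\end{equation}

\begin{lemma}\label{lemma:restart}
There is an absolute constant $\Gamma_0$ such that the following hold.

\noindent (1) If $(x_i)$ satisfies $(H_1)-(H_2)$ with constants $(A,\eta)$, then $\cE(r,M)\leq\Gamma_0^2\rho^2$ as soon as $r\geq r_0(A,\eta)$.

\noindent (2) For every $\Gamma$ there is $\Lambda=\Lambda(\Gamma)\geq1$ such that $\cP(M,\Gamma)$ implies $\cP(\Lambda M,\Gamma_0)$, provided that $\Lambda M\leq R^{\gamma/2}$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:logsplit}
\log^+\frac{s_2}d=\log^+\frac{s_1}d+\int_{s_1}^{s_2}1_{\{d<s\}}\frac{ds}s,\qquad s_1\leq s_2.
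\end{equation}

(1) We have $r^{-\eta}\leq\rho^5$ and $\Lip(\chi_s*f)\leq C_0\|\nabla f\|_{L^2}/s$. So $(H_1)$ gives $\|\chi_s*\omega\|_{H^{-1}(B_2)}\leq C_0A\rho^5/s$ for $s\leq1$. For large $r$ this is at most $\rho^2$, both for $s=\rho$ and for $s=\rho^2$. By Lemma \ref{lemma:static} with the radius $\rho^2$,
\[
\int_{B_1}\mu(B_s(x))\,d\mu(x)\leq C_0(s^2+\rho^4)\qquad\text{for all }s\leq\rho.
\]
By \eqref{eq:logsplit} with $s_1=1/r$ and $s_2=\rho$, and by $(H_2)$, the double integral in $\cE(r,M)$ is at most $C_0(A\rho^5+\rho^2+\rho^4\log r)$. This is at most $C_0\rho^2$ for large $r$.

(2) By \eqref{eq:Pb}, \eqref{eq:Pc}, \eqref{eq:Pd} and \eqref{eq:logsplit},
\[
\cE(r,\Lambda M)\leq C_0\Gamma^2\rho^2(1+\log\Lambda)+C_0(\Lambda\rho)^2.
\]
We choose $\Lambda$ so that $\Gamma^2(1+\log\Lambda)\leq\Lambda^2$.
\end{proof}

The dynamics enters through the next lemma.

\begin{lemma}\label{lemma:step}
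There exist an absolute constant $\Gamma_1$ and numbers $\tau>0$ and $R_0$, depending only on $\gamma$, such that the following holds for $R\geq R_0$. If $\cP(M,\Gamma_0)$ holds at time $t_0$, then $\cP(M,\Gamma_1)$ holds on $[t_0,t_0+\tau]$, and for all $t,t'$ in this interval
\begin{equation}\label{eq:step}
\max(R,|x_i(t')|)\leq3\max(R,|x_i(t)|),\qquad\forall i.
\end{equation}
\end{lemma}

The point is that $\tau$ does not depend on $M$, so that the lemma can be iterated.

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:apriori} from Lemma \ref{lemma:step}.}

Let $\Lambda=\Lambda(\Gamma_1)$ and $n=\lceil T/\tau\rceil$. Let $R$ be the smallest dyadic number larger than $R_0$, $r_0(A,\eta)$ and $\Lambda^{2n/\gamma}$. Then $R\leq Ce^{CT}$. By Lemma \ref{lemma:restart} (1), $\cP(1,\Gamma_0)$ holds at time $0$. Applying Lemma \ref{lemma:step} and Lemma \ref{lemma:restart} (2) in turn, we find that $\cP(\Lambda^m,\Gamma_1)$ holds on $[m\tau,(m+1)\tau]$ for $0\leq m<n$.

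In the original variables, \eqref{eq:Pa} and \eqref{eq:Pc} give $(H_1)$ and $(H_2)$ with constants $(C\Lambda^{2n},\gamma)$ for all dyadic $r\geq R$; here we use that $\rho r\geq1$. Any other disc $B_r$ with $r\geq1$ is contained in such a disc of radius at most $2Rr$. Finally, \eqref{eq:confinement} follows by iterating \eqref{eq:step}.
\hfill$\square$

\medskip

It remains to prove Lemma \ref{lemma:step}. From now on we assume that $\cP(M,\Gamma)$ holds on a compact time interval $J$, and we fix a dyadic $r\geq R$. We denote by $C$ constants depending only on $\Gamma$ and $\gamma$, and we take $R$ large in terms of $\Gamma$ and $\gamma$. We set
\[
L=\log\frac1\rho,\qquad \tilde u=\chi_\rho*u,\qquad v=\sigma_\rho*u=\chi_\rho*\tilde u,\qquad w=k_\rho*\mu.
\]
Then $\dot z_i=v(z_i)+w(z_i)$ and $\log N\leq CL$. By \eqref{eq:Pb},
\begin{equation}\label{eq:pairs}
\#\{(i,j):z_i\in B_{15},\ |z_i-z_j|<\rho\}\leq CN^2\rho^2,\qquad \|\chi_\rho*\mu\|_{L^2(B_5)}\leq C.
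\end{equation}

\begin{lemma}\label{lemma:fields}
For all times in $J$ and all $x\in B_{10}$ we have
\[
\mu\big(B_{\rho^{3/4}}(x)\big)\leq\frac{C\rho}{\sqrt L},\qquad |v(x)|\leq C,\qquad|\nabla v(x)|\leq\frac C{\rho\sqrt L}.
\]
Moreover $\|\tilde u\|_{L^2(B_5)}\leq C\rho$.
\end{lemma}

\begin{proof}
Let $f$ be equal to $1$ on $B_{\rho^{3/4}}(x)$, equal to $0$ outside $B_{\rho^{2/3}}(x)$, and harmonic in between. Then $\|f^*\|_{L^2}\leq C/\sqrt L$ and $\int f\,dx\leq\pi\rho^{4/3}$. So the first bound follows from \eqref{eq:Pa}.

By \eqref{eq:rescaled} we have $\sigma_s*u-\sigma_{s'}*u=(k_{s'}-k_s)*\omega$. For $\rho\leq s\leq1$ and $s\leq s'\leq2s$, estimate \eqref{eq:Pa} gives
\begin{equation}\label{eq:increment}
|\sigma_s*u-\sigma_{s'}*u|+s|\nabla(\sigma_s*u-\sigma_{s'}*u)|\leq C\rho/s\qquad\text{on }B_{10}.
\end{equation}
Now let $s\geq R/r$ be dyadic. We apply \eqref{eq:increment} at the scale $sr$, with the radii $1$ and $2$. In the variables of the scale $r$, this reads
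\[
|\sigma_s*u-\sigma_{2s}*u|+s|\nabla(\sigma_s*u-\sigma_{2s}*u)|\leq C\rho s^{1-\gamma}\qquad\text{on }B_{10s}.
\]
As $u$ is periodic, $\nabla\sigma_s*u\to0$ when $s\to\infty$. Summing over $s\geq1$, we get $|\nabla\sigma_1*u|\leq C\rho$ on $B_{10}$. Summing over $R/r\leq s<1$ and using the last identity in \eqref{eq:rescaled}, we get $|\sigma_1*u(0)|\leq C\rho$. Together with \eqref{eq:increment}, this yields
\begin{equation}\label{eq:smooth}
|\sigma_s*u|+s|\nabla\sigma_s*u|\leq C\rho/s\qquad\text{on }B_{10},\quad\text{for }\rho\leq s\leq1.
\end{equation}
In particular $|v|\leq C$ on $B_{10}$.

Next, with $s=\rho^{3/4}$, we write $v=\sigma_s*u+(k_s-k_\rho)*\mu$. The kernel $k_s-k_\rho$ is supported in $B_s$ and its gradient is bounded by $C\rho^{-2}$. Hence
\[
|\nabla v(x)|\leq C\rho^{-1/2}+C\rho^{-2}\mu(B_s(x))\leq \frac{C}{\rho\sqrt L}.
\]

Finally $\tilde u=\chi_\rho*\sigma_1*u+k_1*\chi_\rho*\omega$. The first term is bounded by $C\rho$ on $B_5$, by \eqref{eq:smooth}. Since $|\widehat{k_1}(\zeta)|\leq C/|\zeta|$, convolution with $k_1$ maps $L^2(B_5)$ into $H^1_0(B_{14})$. The second term is therefore controlled by duality and \eqref{eq:Pd}.
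\end{proof}

We now construct the weights.

\begin{lemma}\label{lemma:weights}
There exist Lipschitz functions $\xi_i:J\to[0,1]$ such that, for all $i$ and $j$,
\begin{gather}
0\leq\phi^2(z_i)-\xi_i\leq C\rho\sqrt L,\label{eq:W1}\\
|\xi_i-\xi_j|\leq C|z_i-z_j|\qquad\text{if }|z_i-z_j|\leq2\rho,\label{eq:W2}\\
\frac1N\sum_{l:\ \xi_l\neq\xi_i,\ |z_i-z_l|\leq2\rho}\frac1{|z_i-z_l|}\leq C,\label{eq:W3}\\
|\dot\xi_i|\leq C\qquad\text{a.e. on }J.\label{eq:W4}
\end{gather}
\end{lemma}

\begin{proof}
We set $D=\rho\sqrt L$ and $a(x)=L\,\phi(x/D)$. For large $R$ we have $4\rho\leq D$ and $3D\leq\rho^{3/4}$. By Lemma \ref{lemma:fields},
\begin{equation}\label{eq:a}
\frac1N\sum_j|\nabla^na(x-z_j)|\leq C_1D^{1-n},\qquad x\in B_{10},\quad n=0,1,2,
\end{equation}
for some $C_1=C_1(\Gamma,\gamma)$. Let $\eps=C_1D$. At each time, we define $\xi$ as the minimizer of
\[
\cJ_t(\xi)=\sum_i\Big(\frac{\xi_i^2}2-\big(\phi^2(z_i)-\eps\big)\xi_i\Big)+\frac1{2N}\sum_{i,j}a(z_i-z_j)\,|\xi_i-\xi_j|
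\]
among the nonnegative families which vanish outside a set of indices $I$, where
\[
\{i:z_i\in B_3\}\subset I\subset\{i:z_i\in B_5\}.
\]
If $\xi_i>0$, we may lower $\xi_i$, and \eqref{eq:a} shows that $\xi_i\leq\phi^2(z_i)$. Thus $\xi_i=0$ whenever $z_i\notin B_3$, and by strict convexity the minimizer does not depend on $I$. If $i\in I$, we may raise $\xi_i$, which shows that $\xi_i\geq\phi^2(z_i)-2\eps$. This proves \eqref{eq:W1}.

Locally in time the set $I$ can be kept fixed. The functional $\cJ_t$ is uniformly convex, and $\cJ_t-\cJ_{t'}$ has a Lipschitz constant $O(|t-t'|)$. Hence $\xi$ is Lipschitz in time, for the moment with a constant which depends on the solution.

\medskip

We next prove \eqref{eq:W2} and \eqref{eq:W3}. Given a finite set of indices $S$, let $\kappa=\min_S\xi$. We set $\theta_j=1$ if $\xi_j\leq\kappa$ and $\theta_j=-1$ otherwise, and
\[
h(x)=\eps-\phi^2(x)+\frac1N\sum_{j\notin S}\theta_j\,a(x-z_j).
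\]
By \eqref{eq:a} we have $|\nabla h|+D|\nabla^2h|\leq C$ on $B_{10}$.

Suppose that the points $z_i$, $i\in S$, form a set of diameter $d\leq D$, and that $\xi$ is not constant on $S$. Then these points lie in $B_4$, and $a(z_i-z_j)=L$ for $i,j\in S$. Let $S^+=\{i\in S:\xi_i>\kappa\}$ and $S^-=S\setminus S^+$.

If we lower $\xi$ on $S^+$ by a small $\delta$, then for $i\in S^+$ and $j\notin S^+$ the quantity $|\xi_i-\xi_j|$ changes by at most $-\theta_j\delta$. If we raise $\xi$ on $S^-$ by $\delta$, then for $i\in S^-$ and $j\notin S^-$ it changes by at most $\theta_j\delta$. By minimality,
\[
\sum_{i\in S^+}\big(\xi_i+h(z_i)\big)+\frac LN|S^+||S^-|\leq0\leq\sum_{i\in S^-}\big(\kappa+h(z_i)\big)-\frac LN|S^+||S^-|.
\]
We divide these inequalities by $|S^+|$ and $|S^-|$ respectively, and subtract. This gives
\begin{equation}\label{eq:cluster}
\frac1{|S^+|}\sum_{i\in S^+}(\xi_i-\kappa)+\frac LN|S|\leq Cd.
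\end{equation}
The choice $S=\{i,j\}$ gives \eqref{eq:W2}.

Let now $d_1\leq d_2\leq\dots$ be the distances which appear in \eqref{eq:W3}. If there are any, then $z_i\in B_4$, and there are at most $N$ of them by Lemma \ref{lemma:fields}. We apply \eqref{eq:cluster} to the set formed by $i$ and the first $n$ indices, and get $d_n\geq nL/(CN)$. So the left-hand side of \eqref{eq:W3} is at most $C(\log N)/L\leq C$.

\medskip

We turn to \eqref{eq:W4}. Let $S$ be a union of level sets of $i\mapsto\xi_i$, and let $b$ be a vector field. Suppose that exactly $n$ indices $i\in S$ satisfy $b(z_i)\neq0$, and that the corresponding points lie in $B_5$. We claim that
\begin{equation}\label{eq:block}
\Big|\sum_{i\in S}b(z_i)\cdot\dot z_i\Big|\leq Cn\sup_{B_{10}}\big(|b|+D|\nabla b|\big).
\end{equation}
Indeed,
\[
\dot z_i=v(z_i)+\frac1N\sum_{j\notin S}k_\rho(z_i-z_j)+\frac1N\sum_{j\in S}k_\rho(z_i-z_j).
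\]
For the relevant $i$, the first two terms are bounded, by Lemma \ref{lemma:fields} and \eqref{eq:W3}. Since $k_\rho$ is odd, the third one contributes
\[
\frac1{2N}\sum_{i,j\in S}\big(b(z_i)-b(z_j)\big)\cdot k_\rho(z_i-z_j).
\]
Each term of this sum is at most $\sup_{B_{10}}|\nabla b|$, and at most $CnND$ terms are nonzero, by Lemma \ref{lemma:fields}. This proves \eqref{eq:block}.

For a.e.\ $t$, all the $\xi_i$ are differentiable, $\dot\xi_i=\dot\xi_j$ whenever $\xi_i=\xi_j$, and $\dot\xi_i=0$ whenever $\xi_i=0$. Fix such a time and a nonempty level set $S=\{i:\xi_i(t)=\kappa\}$ with $\kappa>0$. We freeze $S$ and the signs $\theta_j$. At nearby times $t'$, the weights $\xi_i$ with $i\in S$ remain positive, and $\xi_i-\xi_j$ keeps the sign $\theta_j$ for $j\notin S$. So $\cJ_{t'}$ is differentiable in the direction $1_S$, and
\[
\sum_{i\in S}\big(\xi_i+h(z_i)\big)=0
\]
at all these times. Differentiating at time $t$, we find for $l\in S$
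\[
|S|\,\dot\xi_l=-\sum_{i\in S}\nabla h(z_i)\cdot\dot z_i+\sum_{i\in S}\frac1N\sum_{j\notin S}\theta_j\nabla a(z_i-z_j)\cdot\dot z_j.
\]
The first sum is $O(|S|)$ by \eqref{eq:block}. In the second one we fix $i$, and apply \eqref{eq:block} with $b=\nabla a(z_i-\cdot)$ to each of the sets $\{\xi_j<\kappa\}$ and $\{\xi_j>\kappa\}$. Here $n\leq CN\rho/\sqrt L$ and $|b|+D|\nabla b|\leq CL/D$. So each $i$ contributes at most $C\rho\sqrt L/D=C$, and \eqref{eq:W4} follows.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lemma:step}.}

We keep the assumption that $\cP(M,\Gamma)$ holds on $J=[t_0,t_1]$. Let
\[
g(x)=\int\log^+\frac{|y|}{|x|}\,\sigma_\rho(y)\,dy,\qquad x\neq0.
\]
Then $\nabla g=k_\rho^\perp$ and
\begin{equation}\label{eq:g}
0\leq g(x)\leq\log^+\frac\rho{|x|}\leq g(x)+C_0\,1_{B_\rho}(x).
\end{equation}
We set $\tilde\omega=\chi_\rho*\omega$, so that $\curl\tilde u=2\pi\tilde\omega$, and $\Psi=(1-\Delta)^{-1}(2\pi\phi\,\tilde\omega)$. Our local energy is $W=W_1+W_2$, where
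\[
W_1=\frac1{2\pi}\|\Psi\|_{H^1(\RR)}^2=\int\phi\,\Psi\,\tilde\omega\,dx,\qquad W_2=\frac1{N^2}\sum_{i\neq j}\xi_i\,g(z_i-z_j).
\]
We claim that
\begin{equation}\label{eq:energy}
|\dot W|\leq C\rho^2\qquad\text{a.e. on }J.
\end{equation}
In the computation we write $k_{ij}=k_\rho(z_i-z_j)$, $v_i=v(z_i)$, $w_i=w(z_i)$ and $\phi_i=\phi(z_i)$.

\medskip

We start with $W_1$. The field $b_0=-\nabla^\perp(\phi\Psi)-\phi^2\tilde u$ is supported in $B_3$, and
\begin{gather*}
\diver b_0=-\nabla\phi^2\cdot\tilde u,\\
\curl b_0=-\phi\Psi-2\nabla\phi\cdot\nabla\Psi-\Psi\Delta\phi-\nabla^\perp\phi^2\cdot\tilde u.
\end{gather*}
Since $\|\Psi\|_{H^1}\leq C\|\tilde u\|_{L^2(B_3)}\leq C\rho$, we get $\|b_0\|_{H^1}\leq C\rho$. Let
\[
b=-\nabla^\perp\chi_\rho*(\phi\Psi)-\phi^2v.
\]
This field is supported in $B_4$, and
\[
b(x)=\chi_\rho*b_0(x)+\int\chi_\rho(x-y)\big(\phi^2(y)-\phi^2(x)\big)\tilde u(y)\,dy.
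\]
By the inequalities of Young and Cauchy--Schwarz,
\begin{equation}\label{eq:b}
\|b\|_{L^2}\leq C\rho,\qquad\|\nabla b\|_{L^\infty}\leq\frac C\rho\big(\|\nabla b_0\|_{L^2}+\|\tilde u\|_{L^2(B_5)}\big)\leq C.
\end{equation}
Now $\nabla\chi_\rho*(\phi\Psi)=(\phi^2v+b)^\perp$ and $v\cdot v^\perp=0$. Therefore
\begin{equation}\label{eq:dW1}
\begin{split}
\dot W_1&=\frac2N\sum_i\dot z_i\cdot\nabla\chi_\rho*(\phi\Psi)(z_i)\\
&=2\int\phi^2\,w\cdot v^\perp\,d\mu+2\int w\cdot b^\perp\,d\mu+2\int v\cdot b^\perp\,d\mu.
\end{split}
\end{equation}

The second term equals $N^{-2}\sum_{i,j}k_{ij}\cdot(b(z_i)-b(z_j))^\perp$. It is $O(\rho^2)$ by \eqref{eq:pairs} and \eqref{eq:b}.

For the third term, note that $|\chi_\rho*(b^\perp\mu)-b^\perp\chi_\rho*\mu|\leq C\rho\,1_{B_5}\,\chi_\rho*\mu$. By \eqref{eq:pairs} and Lemma \ref{lemma:fields},
\[
\int v\cdot b^\perp\,d\mu=\int\tilde u\cdot\chi_\rho*(b^\perp\mu)\,dx=\int\tilde u\cdot b^\perp\Big(1+\frac{\curl\tilde u}{2\pi}\Big)dx+O(\rho^2).
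\]
We use the identity $(\curl\tilde u)\,\tilde u^\perp=\diver(\tilde u\otimes\tilde u)-\frac12\nabla|\tilde u|^2$ and integrate by parts. The last integral is then at most
\[
\|\tilde u\|_{L^2(B_5)}\|b\|_{L^2}+C\|\nabla b\|_{L^\infty}\|\tilde u\|^2_{L^2(B_5)}\leq C\rho^2.
\]
Symmetrizing the first term of \eqref{eq:dW1}, we arrive at
\begin{equation}\label{eq:dW1bis}
\dot W_1=-\frac1{N^2}\sum_{i,j}k_{ij}^\perp\cdot\big(\phi_i^2v_i-\phi_j^2v_j\big)+O(\rho^2).
\end{equation}

\medskip

We next differentiate $W_2$. The terms containing $\dot\xi_i$ sum to $O(\rho^2)$, by \eqref{eq:W4}, \eqref{eq:g} and \eqref{eq:Pc}. The remaining ones are $N^{-2}\sum_{i,j}\xi_ik_{ij}^\perp\cdot(\dot z_i-\dot z_j)$. Adding \eqref{eq:dW1bis}, we obtain $\dot W=T_1+T_2+O(\rho^2)$, where
\begin{gather*}
T_1=\frac1{N^2}\sum_{i,j}k_{ij}^\perp\cdot\Big[(\xi_i-\phi_i^2)(v_i-v_j)-(\phi_i^2-\phi_j^2)v_j\Big],\\
T_2=\frac1{N^2}\sum_{i,j}\xi_i\,k_{ij}^\perp\cdot(w_i-w_j).
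\end{gather*}
Only points of $B_4$ contribute to these sums and to the ones below. By \eqref{eq:W1} and Lemma \ref{lemma:fields}, the bracket in $T_1$ is at most $C|z_i-z_j|$, because the two factors $\rho\sqrt L$ cancel. Hence $|T_1|\leq C\rho^2$ by \eqref{eq:pairs}.

For $T_2$ we note that $N^{-1}\sum_jk_{ij}^\perp\cdot w_i=w_i^\perp\cdot w_i=0$. Using this fact twice, and the oddness of $k_\rho$, we get
\[
T_2=\frac1{N^2}\sum_{i,j}\xi_j\,k_{ij}^\perp\cdot w_i=\frac1{N^3}\sum_{i,j,l}(\xi_j-\xi_i)\,k_{ij}^\perp\cdot k_{il}.
\]
Consider first the terms with $\xi_l\neq\xi_i$. By \eqref{eq:W2} we have $|(\xi_j-\xi_i)k_{ij}|\leq C$. We sum over $l$ by \eqref{eq:W3}, and then over $(i,j)$ by \eqref{eq:pairs}. The result is $O(\rho^2)$.

In the terms with $\xi_l=\xi_i$ we exchange $i$ and $l$. Their sum is
\[
\frac1{2N^3}\sum_{\xi_i=\xi_l\neq\xi_j}(\xi_j-\xi_i)\,(k_{ij}-k_{lj})^\perp\cdot k_{il}.
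\]
In a nonzero term we have $|z_i-z_l|<\rho$, and $z_j$ is within $2\rho$ of both $z_i$ and $z_l$. By \eqref{eq:kernel} and \eqref{eq:W2}, such a term is at most $C/|z_l-z_j|$. We sum over $j$ by \eqref{eq:W3}, and then over $(i,l)$ by \eqref{eq:pairs}. The result is again $O(\rho^2)$, and \eqref{eq:energy} is proved.

\medskip

We now compare $W$ with $\cE(r,M)$, using absolute constants only. As $\cP(M,\Gamma_0)$ holds at time $t_0$ and $0\leq\xi_i\leq\phi_i^2$, estimates \eqref{eq:Pc} and \eqref{eq:Pd} give $W(t_0)\leq C_0\rho^2$. Conversely, $\|\tilde\omega\|^2_{H^{-1}(B_2)}\leq C_0W_1$ at all times. Lemma \ref{lemma:static} then gives
\[
\int_{B_1}\mu(B_\rho(x))\,d\mu(x)\leq C_0(\rho^2+W_1).
\]
For large $R$, \eqref{eq:W1} shows that $\xi_i\geq1/2$ when $z_i\in B_2$. So $\cE(r,M)\leq C_0(\rho^2+W)$ by \eqref{eq:g}. In view of \eqref{eq:energy}, we have shown that
\begin{equation}\label{eq:improved}
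\cE(r,M)\leq\big(C_*+C(t-t_0)\big)\rho^2\qquad\text{for all $t\in J$ and all dyadic }r\geq R,
\end{equation}
where $C_*\geq\Gamma_0^2$ is an absolute constant.

We choose $\Gamma=\Gamma_1:=\sqrt{C_*+2}$. We then choose $\tau$ so that $C\tau\leq1/4$ for the constants $C$ in \eqref{eq:improved} and \eqref{eq:W4}. Let $t_1\leq t_0+\tau$ be maximal such that $\cP(M,\Gamma_1)$ holds on $[t_0,t_1]$.

Being periodic, the solution satisfies $(H_1)-(H_2)$ on $[t_0,t_0+\tau]$ with the exponent $\eta$ and some constant which depends on the solution. By Lemma \ref{lemma:restart} (1), the inequality $\cE(r,M)\leq\Gamma_1^2\rho^2$ holds on this whole interval for all but finitely many $r$. For the remaining values of $r$ it is strict at time $t_1$, by \eqref{eq:improved}. By continuity, $t_1=t_0+\tau$.

Finally, given $i$ and $t$, let $r\geq R$ be the smallest dyadic number with $|x_i(t)|<2r$. Then $r\leq\max(R,|x_i(t)|)$ and $\xi_i(t)\geq1/2$. By \eqref{eq:W4} we have $\xi_i(t')>0$, hence $|x_i(t')|<3r$. This is \eqref{eq:step}.
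\hfill$\square$

\section{Proof of Theorem \ref{thm:main2}}\label{section:uniqueness}

We first show that the solution built in Section \ref{section:existence} satisfies the stated bounds. Under $(H'_1)$ the proof of \eqref{eq:periodized} applies to discs with any center, since a disc of radius $r\leq n$ meets at most four period cells. By $(H'_2)$ the points of $Y^n$ are uniformly separated. Hence all the translates $Y^n-q$, $q\in\RR$, satisfy $(H_1)-(H_2)$ with the same constants $(C,\eta/2)$.

Let $c_q(t)$ be the integral curve of $\sigma_R*\bar u$ starting at $q$. By Proposition \ref{prop:apriori}, $Y^n(t)-c_q(t)$ satisfies $(H_1)-(H_2)$ on $[0,T]$ with constants $(Ce^{CT},\eta/10)$. The field $\sigma_R*\bar u$ is bounded and Lipschitz in space, so the map $q\mapsto c_q(t)$ is onto. Thus every translate of $Y^n(t)$ satisfies these bounds. In particular, $(H_2)$ with $r=1$ shows that the mutual distances are at least $\exp(-Ce^{CT})$. Both properties pass to the limit.

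\medskip

We now prove uniqueness. Let $(x_i)$ and $(y_i)$ be two solutions of \eqref{eq:rotating} with the same initial datum, which satisfy $(H'_1)-(H'_2)$ on $[0,T]$. We denote the constants again by $(A,\eta)$, we set $\alpha=1-\eta$, and we let $C$ depend on $A$, $\eta$ and $T$. We write
\[
x_{il}=x_i-x_l,\qquad y_{il}=y_i-y_l,\qquad\delta_{il}=x_{il}-y_{il}.
\]
Lemma \ref{lemma:H1} may now be used with any origin. By $(H'_2)$ we have $|k_1*\mu(x_i)|\leq C$, so Lemma \ref{lemma:H1} (2) gives $|k_s*\mu(x_i)|\leq Cs^\alpha$ for dyadic $s\geq1$. Taking $s$ comparable to $|x_{il}|$ in \eqref{eq:tail}, we find
\[
|\dot x_{il}|\leq C|x_{il}|^\alpha\leq C|x_{il}|,
\]
and likewise for $y_{il}$. Hence $|x_{il}(t)|$ and $|y_{il}(t)|$ are comparable to $|x_{il}(0)|$, and
\[
\Delta(t)=\sup_{i\neq l}\frac{|\delta_{il}(t)|}{|x_{il}(0)|^\alpha}
\]
is a Lipschitz function with $\Delta(0)=0$. As long as $\Delta$ is small enough, we have $|\delta_{il}|\leq|x_{il}|/2$ for all $i\neq l$. By Gronwall's lemma, it suffices to prove under this condition that
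\begin{equation}\label{eq:gronwall}
|\dot\delta_{il}|\leq C\Delta\,d^\alpha,\qquad\text{where }d=|x_{il}|.
\end{equation}

We apply \eqref{eq:sharp} to the two solutions, with the origins $x_i$ and $y_i$. The sets $\{j:|x_{ij}|\leq\ell\}$ and $\{j:|y_{ij}|\leq\ell\}$ differ by $O(\ell^{1+\alpha})$ indices, and each of them contributes $O(d/\ell^2)$. Therefore
\[
\dot\delta_{il}=-\pi\delta_{il}^\perp+\lim_{\ell\to\infty}\sum_{|x_{ij}|\leq\ell}(F_{ij}-F_{lj}),
\]
where $F_{ii}=0$ and, for $j\neq i$,
\[
F_{ij}=K(x_{ij})-K(y_{ij})=G_{ij}\delta_{ij},\qquad G_{ij}=\int_0^1\nabla K(x_{ij}-\vartheta\delta_{ij})\,d\vartheta.
\]
We have $|F_{ij}|\leq C\Delta|x_{ij}|^{\alpha-2}$. By $(H'_2)$, the indices with $|x_{ij}|\leq8d$ contribute at most $C\Delta d^\alpha$.

For the other indices we write
\[
F_{ij}-F_{lj}=G_{ij}\delta_{il}+(G_{ij}-G_{lj})\delta_{lj}.
\]
The last term is at most $C\Delta\,d\,|x_{ij}|^{\alpha-3}$, and its sum is at most $C\Delta d^\alpha$. Moreover $G_{ij}=\nabla K(x_{ij})+O(|x_{ij}|^{\alpha-3})$, and the error is summable. So \eqref{eq:gronwall} will follow from
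\begin{equation}\label{eq:cancel}
\Big|\sum_{8d<|x_{ij}|\leq\ell}\nabla K(x_{ij})\Big|\leq C.
\end{equation}
The terms with $|x_{ij}|\leq1$ are controlled by $(H'_2)$. We split the others into annuli $s<|x_{ij}|\leq s'$, with $1\leq s\leq s'\leq2s$ and geometrically increasing radii. The function $\nabla K$ has zero mean on circles. We apply Lemma \ref{lemma:H1} (1), on the two discs which bound the annulus, to a Lipschitz extension of $\nabla K(x_i-\cdot)$. This shows that the annulus contributes $O(s^{-\eta/2})$, and \eqref{eq:cancel} follows.

Thus $\Delta=0$ on $[0,T]$, which means that $x_i-y_i$ does not depend on $i$.
\hfill$\square$

\section{Vortex lattices and random configurations}\label{section:examples}

We close with some configurations to which the theorems apply. Let $\mathbb L$ be a lattice whose cells have area one, and let $x_q=q+\zeta_q$ for $q\in\mathbb L$. Comparing $f(x_q)$ with the integral of $f$ over the cell of $q$, we see that $(H_1)$ holds if $|\zeta_q|\leq C(1+|q|)^{1-\eta}$, and that $(H'_1)$ holds if $\zeta$ is bounded. Hence every bounded perturbation of a lattice whose points are uniformly separated has a global evolution, which is unique in the sense of Theorem \ref{thm:main2}.

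The estimates of Section \ref{section:uniqueness} do not depend on the period, so they also apply to large finite systems. Take $n^2$ vortices of circulation $2\pi/n^2$ on the unit torus, one in each square of the grid of side $1/n$, with mutual distances at least $1/(An)$. After a dilation by $n$, which does not affect time, they form a periodic configuration satisfying $(H'_1)-(H'_2)$. So their mutual distances at time $t$ are at least $\exp(-Ce^{Ct})/n$, with $C$ independent of $n$.

\medskip

For random data we have the following criterion, which does not require the process to be an equilibrium state.

\begin{proposition}\label{prop:random}
Let $X$ be a simple stationary point process of intensity one. Assume that its two-point correlation function satisfies
\[
\rho_2(x,y)\leq1+C(1+|x-y|)^{-\delta}\qquad\text{for some }0<\delta\leq1.
\]
Then almost surely $X$ satisfies $(H_1)-(H_2)$ with $\eta=\delta/8$ and some finite $A$. In particular it is almost surely the initial datum of a global solution.
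\end{proposition}

\begin{proof}
For a square $Q$ of side $s\geq1$ we have
\[
\mathbb E\,\omega(Q)^2=s^2+\iint_{Q\times Q}(\rho_2-1)\,dx\,dy\leq Cs^{4-\delta}.
\]
Given a dyadic $r\geq1$, let $Z_r$ be the sum of $|\omega(Q)|$ over the squares of a grid of side $\sqrt r$ which meet $B_r$. Then $\mathbb EZ_r\leq Cr^{2-\delta/4}$. Let $f$ be $1$-Lipschitz and vanish outside $B_r$. Replacing $f$ by a constant on each square, we get
\[
\Big|\int f\,d\omega\Big|\leq C\big(rZ_r+r^{5/2}\big).
\]
Since $\rho_2$ is bounded, the sum in $(H_2)$ has expectation at most $Cr^2$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large dyadic $r$, we have $Z_r\leq r^{2-\delta/8}$ and the sum in $(H_2)$ is at most $r^3$. The conclusion follows.
\end{proof}

The Poisson process has $\rho_2=1$. The Ginibre process, scaled to intensity one, has $\rho_2\leq1$, as does every determinantal process of intensity one with a Hermitian kernel \cite{HKPV}. Proposition \ref{prop:random} therefore applies to both. These two processes do not satisfy $(H'_2)$, and we claim neither uniqueness nor invariance of the law for them.

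\end{document}
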